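\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bp}{\langle A\rangle}
\newcommand{\si}{$\mathcal{S}$}
\newcommand{\HR}{\mathcal{H}^{\R}_n}
\newcommand{\Gn}{\mathcal{G}_n}
\newcommand{\ve}{\varepsilon}
\newcommand{\oB}{\overline{B}}

\begin{document}

\begin{center}
{\Large\bf Minimal Growth on Singular Minimal Hypersurfaces:\\[3pt]
Blow-Up Stability from the Maximum Principle}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\tableofcontents}

\section{Introduction}

Let $H$ be an area minimizing or almost minimizing hypersurface with singular set $\Sigma$, and let $L=-\Delta+V$ be a Schr\"odinger operator determined by the geometry of $H$, such as the conformal Laplacian. Positive solutions of $Lu=0$ on $H\setminus\Sigma$ are often unbounded near $\Sigma$. The role of a zero boundary condition is then played by \emph{minimal growth}, also called \emph{$L$-vanishing}. The main theorem of Lohkamp's paper \cite[Theorem 3]{L3} says that this condition passes to the solutions induced on tangent cones and on other blow-up limits, although these limits may have quite different singular sets.

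The proof in \cite{L3} builds on two preceding papers. It uses the \si-uniformity of $H\setminus\Sigma$ and its Gromov hyperbolic unfolding \cite{L1}, and the boundary Harnack inequalities derived in \cite{L2} from Ancona's theory \cite{An2}. It then shows that minimal Green's functions converge, by a variational argument in weighted Sobolev spaces, and localizes this along converging $\Phi$-chains. A precursor for Perron solutions appears in \cite{L0}, and the later survey \cite{L4} presents the theorem within the same hyperbolic theory. We are not aware of another proof.

Here we prove the theorem from the maximum principle and the interior Harnack inequality. None of the tools just listed is needed. Write $\delta=1/\bp$ for the curvature scale of $H$, recalled below. For small $\lambda>0$, the hypothesis on $L$ provides a positive function $h$ with $Lh=\lambda\delta^{-2}h$. By examining the maximum of one weighted function we show that a solution of minimal growth satisfies
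\[
u/h\le C\,\delta^{\gamma}
\]
with uniform constants $C,\gamma>0$, after normalization. The singular set does not occur in this inequality, and $u$, $h$ and $\delta$ all subconverge under blow-up. So the inequality holds in the limit, where it says that the induced solution has minimal growth.

The ingredients have well-known origins. The function $h$ is a \emph{strong barrier} in the sense of Ancona \cite{An1}, and gaining decay by comparing an operator with a shifted one is a basic device of \cite{An2}. Playing a decay lemma against a Harnack chain bound is the classical way to prove Carleson estimates, see \cite{CFMS}, \cite{DS} and, for a recent abstract treatment of such estimates, \cite{Ha}. Our chain bound is a weak substitute for the \si-uniformity of \cite{L1} and is proved here directly. What we add is to run the Carleson argument on the quotient $u/h$, and to observe that the resulting estimate already contains the stability theorem.

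\subsection{Setting and Notations}\label{setting}

We work in the framework of \cite{L3}. Let $\HR$ be the class of complete area minimizing boundaries in $\R^{n+1}$. Let $\Gn$ consist of these and of the compact connected almost minimizing hypersurfaces without boundary in smooth Riemannian manifolds $M^{n+1}$. We identify $H\in\Gn$ with its support. Its regular part $X=H\setminus\Sigma$ is a smooth hypersurface with second fundamental form $A$. The letter $d$ denotes the \emph{ambient} distance, and
\[
B_r(x)=\{y\in H\mid d(x,y)<r\},\qquad \oB_r(x)=\{y\in H\mid d(x,y)\le r\}.
\]
We write $s\cdot H$ for $H$ with all lengths multiplied by $s$. Objects belonging to a hypersurface $H_i$ carry the index $i$.

\medskip\noindent\textbf{Convergence}\quad
Call a pointed sequence $(H_i,p_i)$, $p_i\in H_i$, \emph{admissible} if either all $H_i$ lie in $\HR$, or $H_i=s_i\cdot H$ for one $H\in\Gn$ and $s_i\to\infty$. We view $H_i$ in ambient normal coordinates centered at $p_i$. Two classical facts from geometric measure theory will be used, see \cite{Si}, \cite{T} and the summary in \cite[Appendix A]{L1}.
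\begin{description}
\item[(G1)] Every admissible sequence has a subsequence converging to some $H_\infty\in\HR$. The supports converge locally in Hausdorff distance. Near each compact subset of $X_\infty$, and for large $i$, $H_i$ is regular and is a single normal graph over $X_\infty$. These graphs tend to zero in $C^1$.
\item[(G2)] For $H\in\HR$, the set $\Sigma$ has $n$-dimensional measure zero and $X$ is dense in $H$. By a theorem of Bombieri and Giusti \cite{BG}, $X$ is connected.
\end{description}
Functions on $X_i$ are compared with functions on $X_\infty$ by means of the graphs in (G1).

\medskip\noindent\textbf{\si-Transforms}\quad
We fix an \si-transform $\bp$. It assigns a function $\bp_H$ on $X$ to each $H\in\Gn$, and its axioms give the following.
\begin{description}
\item[(S1)] $\bp_H=0$ if $H$ is totally geodesic.
\item[(S2)] Otherwise $\bp_H>0$, $\bp_H\ge|A|$, and $\bp_H$ tends to $\infty$ at each point of $\Sigma$. Also $\bp_{s\cdot H}=s^{-1}\bp_H$.
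\item[(S3)] The function $\delta=1/\bp_H$ is $\Lambda$-Lipschitz for the intrinsic distance, with $\Lambda$ independent of $H$.
\item[(S4)] $\bp_i\to\bp_\infty$ locally uniformly on $X_\infty$ along converging admissible sequences.
\end{description}
We put $\delta=0$ on $\Sigma$. If $H$ is not totally geodesic, $\delta$ is then a continuous function on $H$.

\medskip\noindent\textbf{Operators}\quad
A \emph{natural Schr\"odinger operator} has the form $L(H)=-\Delta_H+V_H$ with a locally H\"older continuous potential. Naturality gives $V_{s\cdot H}=s^{-2}V_H$, and $V_i\to V_\infty$ locally uniformly along converging admissible sequences. The operator is \emph{\si-adapted} on $H$ if there are $k,\lambda>0$ with
\begin{equation}\label{ad}
|V|\le k\bp^2,\qquad
\int_X|\nabla f|^2+Vf^2\ \ge\ 2\lambda\int_X\bp^2f^2
\quad\text{for all } f\in C^\infty_0(X),
\end{equation}
and if the coefficients of $\Delta_H$ obey scale invariant ellipticity and regularity bounds in geodesic charts whose radius is a small multiple of $\delta$. The last condition concerns $H$ only. We verify it for limit spaces, but make no other use of it.

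\medskip\noindent\textbf{Minimal Growth}\quad
A solution $u>0$ of $Lu=0$ on $X$ is \emph{$L$-vanishing along} $E\subset\Sigma$ if there is a supersolution $w>0$ on $X$ with
\[
u(x)/w(x)\to0\quad\text{as }x\to q,\ \text{ for every }q\in E.
\]
Thus one $w$ serves for the whole set $E$. Remark \ref{reading} shows that the hypothesis of the stability theorem has to be understood in this way, at least locally. Supersolutions may be $C^2$ functions with $Lw\ge0$, or lower semicontinuous ones as in potential theory. We only use that $w$ is lower semicontinuous, is finite on a dense set, and that $L\phi(x)\ge0$ whenever $\phi\in C^2$ touches $w$ from below at $x$. The supersolutions we construct are $C^2$.

Given $H_i\to H_\infty$ and solutions $u_i>0$ on $X_i$, an \emph{induced solution} is a solution $u_\infty>0$ on $X_\infty$ which is, along a subsequence, the locally uniform limit of constant multiples of the $u_i$.

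\medskip\noindent\textbf{Interior Estimates}\quad
We use the following standard facts \cite[Theorems 8.20 and 8.24, Corollary 8.21, Chapter 6]{GT}.
\begin{description}
\item[(E)] Let $g_i>0$ solve $\Delta_i g_i=W_ig_i$ on domains exhausting a connected manifold. Suppose that the metrics converge locally uniformly to a smooth metric, and that the $W_i$ are locally uniformly bounded. Then $\sup g_i/\inf g_i$ stays bounded on each compact set. Suppose in addition that $g_i=1$ at a fixed point and that $W_i\to W$ locally uniformly, with $W$ locally H\"older continuous. Then a subsequence converges locally uniformly to a positive $C^2$ solution of $\Delta g=Wg$.
\end{description}

\subsection{Statement of Results}

The first theorem is the main theorem of \cite{L3}, in the general form with moving base points stated in Chapter 3.3 of that paper. Tangent cones are the case $p_i=p$.

\begin{theorem}[Minimal Growth under Blow-Ups]\label{main}
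Let $H\in\Gn$, and let $L$ be a natural Schr\"odinger operator which is \si-adapted on $H$. Let $u>0$ solve $Lu=0$ and be $L$-vanishing along $U\cap\Sigma$, where $U$ is a neighborhood of $p\in\Sigma$. Suppose that $p_i\to p$ in $\Sigma$, that $s_i\to\infty$, and that $(s_i\cdot H,p_i)$ converges to $H_\infty$.

Then $L(H_\infty)$ is \si-adapted, and every solution induced by $u$ on $H_\infty$ is $L(H_\infty)$-vanishing along all of $\Sigma_\infty$.
\end{theorem}

The same proof gives the companion result for Euclidean minimizers, also from \cite[Chapter 3.3]{L3}. Here the $H_i$ may be smooth, in which case the vanishing hypothesis is empty.

\begin{theorem}[Minimal Growth under Degeneration]\label{eucl}
Let $H_i\to H_\infty$ in $\HR$. Let $L$ be a natural Schr\"odinger operator which is \si-adapted on each $H_i$, with $\lambda$ in \eqref{ad} independent of $i$. Let $U\subset\R^{n+1}$ be open, and let $u_i>0$ be solutions on $X_i$ which are $L$-vanishing along $U\cap\Sigma_i$. Then every induced solution is $L$-vanishing along $U\cap\Sigma_\infty$.
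\end{theorem}

Both follow from one estimate on a fixed hypersurface.

\begin{theorem}[Uniform Decay]\label{decay}
Let $H\in\Gn$ be not totally geodesic, and let $k,\lambda>0$. There are constants $r_0,c,C,\gamma>0$ with the following property. Let $L=-\Delta+V$ with $|V|\le k\bp^2$, and let $u,h\in C^2(X)$ be positive with
\[
Lu=0,\qquad Lh=\lambda\bp^2h .
\]
Let $q\in H$ and $0<R<r_0$, and suppose that $u$ is $L$-vanishing along $\Sigma\cap\oB_R(q)$. Then there is a point $a\in B_R(q)$ with $\delta(a)\ge cR$ such that
\begin{equation}\label{est}
\frac{u(x)}{h(x)}\le C\left(\frac{\delta(x)}{R}\right)^{\gamma}\frac{u(a)}{h(a)}
\qquad\text{for all }x\in B_{R/2}(q)\setminus\Sigma .
\end{equation}
For $H\in\HR$ one can take $r_0=\infty$, and $c,C,\gamma$ do not depend on $H$.
\end{theorem}

\section{Decay Relative to a Strong Barrier}

In this chapter we prove Theorem \ref{decay}. Compactness shows that $u/h$ grows at most like a negative power of $\delta$. The maximum principle then improves this to decay.

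\subsection{Harnack Chains}

We begin by noting that points at which $\delta$ is not small stay away from the singularities of a limit.

\begin{lemma}[Regular Limit Points]\label{reg}
Let $H_i\to H_\infty$ be admissible, and let $x_i\in H_i$ converge to $x$. If $\delta_i(x_i)\ge2\ve>0$ for all $i$, then $x\in X_\infty$.
\end{lemma}

\begin{proof}
By (S3), $\delta_i\ge\ve$ on the intrinsic ball of radius $\ve/\Lambda$ around $x_i$ in $X_i$. By (S2), this ball has compact closure in $X_i$, and $|A|\le1/\ve$ on it. Hence it contains a graph through $x_i$ over a tangent $n$-disc of fixed radius, with uniformly bounded $C^2$ norm. A subsequence of these graphs converges to a $C^1$ disc $D\subset H_\infty$ through $x$.

By (G2), $D$ contains points of $X_\infty$ arbitrarily close to $x$. By (S4), $\bp_\infty\le1/\ve$ at these points. So (S2) excludes $x\in\Sigma_\infty$.
\end{proof}

For the rest of this chapter, $H,k,\lambda,L,u,h$ are as in Theorem \ref{decay}. Both $g=u$ and $g=h$ satisfy
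\begin{equation}\label{class}
g\in C^2(X),\qquad g>0,\qquad|\Delta g|\le(k+\lambda)\bp^2g .
\end{equation}

\begin{lemma}[Estimates at One Scale]\label{scale}
There are $r_0>0$, $c\in(0,\frac12]$ and $K\ge2$ such that the following holds for $0<r<r_0$ and $x,y\in H$.
\begin{enumerate}
\item[(i)] If $\delta(x)=r$, then $r/2\le\delta\le2r$ on $\oB_{cr}(x)$.
\item[(ii)] $B_r(x)$ contains a point with $\delta\ge cr$.
\item[(iii)] If $d(x,y)\le5r$ and $\delta(x),\delta(y)\ge cr$, then $g(x)\le Kg(y)$ for every $g$ satisfying \eqref{class}.
\end{enumerate}
For $H\in\HR$ one can take $r_0=\infty$, and $c,K$ do not depend on $H$.
\end{lemma}

\begin{proof}
In each case we suppose that there is a sequence of counterexamples, at points $x_i$ and scales $r_i$. For compact $H$ we may take $r_i\to0$. In the Euclidean case the scales are arbitrary and the hypersurface may vary. Rescaling by $1/r_i$ and centering at $x_i$ gives an admissible sequence with $x_i=0$ and $r=1$. By (G1) we may assume that it converges to some $H_\infty$.

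(i) Failure for $c=1/i$ means that $\delta_i(0)=1$ and $\delta_i(y_i)\notin[\frac12,2]$ for points $y_i\to0$. By Lemma \ref{reg}, $0\in X_\infty$. So $y_i$ is regular for large $i$, and (S4) gives $\bp_i(y_i)\to\bp_\infty(0)=1$, a contradiction.

(ii) Failure for $c=1/i$ means that $\delta_i<1/i$ on $B_1(0)$. This contradicts (S4) at any regular point of $H_\infty$ in the open unit ball.

(iii) Fix $c$ so that (i) and (ii) hold. Failure for $K=i$ gives $g_i(0)>i\,g_i(y_i)$, where we may assume $y_i\to y$. By Lemma \ref{reg}, both $0$ and $y$ lie in $X_\infty$, which is connected by (G2). By \eqref{class} and (S4), the potentials $\Delta g_i/g_i$ are locally uniformly bounded on $X_\infty$. So (E) bounds $g_i(0)/g_i(y_i)$, a contradiction.
\end{proof}

We fix these constants and put $N=2\log_2K$. For compact $H$ we decrease $r_0$ so that, for every $x\in H$, the function $d(x,\cdot)^2$ is smooth with Hessian at most $4$ on the ambient ball of radius $r_0$ around $x$. In Euclidean space this holds on all balls.

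\begin{lemma}[Polynomial Growth]\label{chain}
Let $R<r_0$ and $a,x\in B_R(q)$ with $\delta(a)\ge cR$. If $0<t\le\min\{\delta(x),R\}$, then
\[
\frac{u(x)}{h(x)}\le\left(\frac{2R}{t}\right)^{N}\frac{u(a)}{h(a)} .
\]
\end{lemma}

\begin{proof}
Put $R_j=2^{-j}R$, and let $\ell\ge1$ be the first index with $R_\ell<t$. Then $2^\ell\le2R/t$. Set $x_0=a$ and $x_\ell=x$. For $0<j<\ell$, use Lemma \ref{scale}(ii) to choose $x_j\in B_{R_j}(x)$ with $\delta(x_j)\ge cR_j$.

For $1\le j\le\ell$ we have $d(x_{j-1},x_j)\le5R_j$, and $\delta\ge cR_j$ at both points. Lemma \ref{scale}(iii) therefore gives $u(x)\le K^\ell u(a)$ and $h(a)\le K^\ell h(x)$. Finally, $K^{2\ell}=(2^\ell)^N$.
\end{proof}

\subsection{The Weighted Maximum}

Since $h$ is a strict supersolution, we can push it down in the middle of a small ball and still have a supersolution. This improves any bound by $h$ by a definite factor.

\begin{lemma}[Improvement at the Center]\label{gain}
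There is $\theta\in(0,1)$, depending only on $n,k,\lambda,c,K$, with the following property. Let $x\in X$ with $r=\delta(x)<r_0$. Let $v=u-w$ for a supersolution $w$, and let $m\ge0$. If $v\le mh$ on $\oB_{cr}(x)$, then $v(x)\le\theta\,m\,h(x)$.
\end{lemma}

\begin{proof}
By Lemma \ref{scale}(i) and (iii), $D=\oB_{cr}(x)$ is a compact subset of $X$ on which
\[
\frac1{2r}\le\bp\le\frac2r,\qquad
Lh=\lambda\bp^2h\ge\frac{\lambda\,h(x)}{4Kr^2}.
\]
The Laplacian on $X$ of an ambient function is the tangential trace of its ambient Hessian plus its derivative along the mean curvature vector. Hence $\Delta\, d(x,\cdot)^2\le4n+n|A|\cdot2cr\le8n$ on $D$. For $\psi=1-d(x,\cdot)^2/(cr)^2$ we get
\[
L\psi\le b\,r^{-2}\quad\text{on }D,\qquad\text{where } b=8nc^{-2}+4k .
\]
Put $\kappa=\min\{\frac12,\frac{\lambda}{4Kb}\}$ and $z=h-\kappa h(x)\psi$. Then $Lz\ge0$ on $D$, and $z=h$ where $d(x,\cdot)=cr$.

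We claim that $v\le mz$ on $D$. Otherwise the upper semicontinuous function $(v-mz)/h$ has a maximum $t>0$ on $D$, attained at a point of the open ball $B_{cr}(x)$. There $\phi=u-mz-th$ touches $w$ from below. But $L\phi=-mLz-tLh<0$, which is impossible. Evaluating the claim at $x$ proves the lemma with $\theta=1-\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{decay}]
Choose $a$ by Lemma \ref{scale}(ii), and normalize $u(a)=h(a)$. Choose first $\gamma>0$ and then $\ve\in(0,1)$ so small that
\begin{equation}\label{choice}
2^\gamma(1-\ve)^{-N-\gamma}\,\theta<1 .
\end{equation}
Let $w>0$ be a supersolution with $u/w\to0$ along $\Sigma\cap\oB_R(q)$. For $\eta>0$ define, on $\oB_R(q)\setminus\Sigma$,
\[
v=u-\eta w,\qquad\rho=R-d(q,\cdot),\qquad
F=\rho^{N+\gamma}\,\delta^{-\gamma}\,\frac{\max\{v,0\}}{h}.
\]
We shall show that
\begin{equation}\label{Fbound}
F\le\ve^{-N-\gamma}(2R)^N .
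\end{equation}
Since $v<0$ near $\Sigma\cap\oB_R(q)$, the upper semicontinuous function $F$ vanishes outside a compact subset of $X$. So it attains its maximum at some point $x$. We may assume that $F(x)>0$, and then $\rho(x)>0$ and $v(x)>0$.

Suppose that $r=\delta(x)<\ve\rho(x)$. Then $r<r_0$, and on $\oB_{cr}(x)$ we have $\rho\ge(1-\ve)\rho(x)>0$ and $r/2\le\delta\le2r$. On this ball, $F\le F(x)$ therefore gives
\[
\frac vh\le2^\gamma(1-\ve)^{-N-\gamma}\,\frac{v(x)}{h(x)} .
\]
Lemma \ref{gain} and \eqref{choice} yield $v(x)<v(x)$, which is absurd.

Thus $\delta(x)\ge\ve\rho(x)$. We use $v\le u$ and Lemma \ref{chain} with $t=\ve\rho(x)$ to obtain
\[
F(x)\le\rho(x)^{N+\gamma}\,\big(\ve\rho(x)\big)^{-\gamma}\left(\frac{2R}{\ve\rho(x)}\right)^N
=\ve^{-N-\gamma}(2R)^N .
\]
This proves \eqref{Fbound}.

Now let $\eta\to0$. As $\rho\ge R/2$ on $B_{R/2}(q)$, we get \eqref{est} with $C=(4/\ve)^{N+\gamma}$ wherever $w$ is finite, and hence everywhere by continuity. The constants depend only on $n,k,\lambda,c,K$, so the assertion about $\HR$ follows from Lemma \ref{scale}.
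\end{proof}

\section{Stability of Minimal Growth}

It remains to produce the function $h$ and to take limits in \eqref{est}.

\subsection{Barriers and Limit Operators}

The first lemma is the usual passage from a positive quadratic form to a positive solution, as in \cite{FS} and \cite{An1}.

\begin{lemma}[Strong Barriers]\label{barrier}
Let $H\in\Gn$ be not totally geodesic, and either singular or in $\HR$. If \eqref{ad} holds, there is a positive $h\in C^2(X)$ with $Lh=\lambda\bp^2h$.
\end{lemma}

\begin{proof}
No component of $X$ is compact, since a compact one would be open and closed in $H$. Exhaust each component by smoothly bounded, relatively compact domains $\Omega_j$. By \eqref{ad}, the operator $P=L-\lambda\bp^2$ has positive first Dirichlet eigenvalue on $\Omega_j$. So we can solve $Ph_j=0$ in $\Omega_j$ with $h_j=1$ on $\partial\Omega_j$. Testing with the negative part of $h_j$ gives $h_j\ge0$, and the strong maximum principle gives $h_j>0$. Normalize at a point and apply (E).
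\end{proof}

The next lemma is elementary, and we argue as in \cite[Chapter 3.1]{L3}.

\begin{lemma}[Adaptedness of the Limit]\label{limit}
Let $H_i\to H_\infty$ be admissible with $\Sigma_\infty\ne\emptyset$, and let $L$ be a natural Schr\"odinger operator. If \eqref{ad} holds on all $H_i$ with the same $k,\lambda$, then $L(H_\infty)$ is \si-adapted.
\end{lemma}

\begin{proof}
The bound on $V$ passes to the limit by naturality and (S4). Given $f\in C_0^\infty(X_\infty)$, transfer it to $X_i$ by (G1). The metrics, the potentials and the functions $\bp_i$ converge uniformly on its support. So the integral inequality in \eqref{ad} also passes to the limit.

For the chart condition, take $x\in X_\infty$ and scale so that $\delta_\infty(x)=1$. As in Lemma \ref{reg}, an intrinsic ball of fixed radius around $x$ is a graph with bounded $C^2$ norm. This graph is minimal, so interior estimates bound all its derivatives on a smaller ball, independently of $x$. This gives the required bounds for the coefficients of $\Delta$ in geodesic charts.
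\end{proof}

\subsection{Passing to the Limit}

\begin{proof}[Proof of Theorems \ref{main} and \ref{eucl}]
\textbf{Step 1} (Common constants). In Theorem \ref{main} put $H_i=s_i\cdot H$ and $u_i=u$. The points $p_i$ are singular, so $0\in\Sigma_\infty$ by (G1). Both \eqref{ad} and \eqref{est} are invariant under scaling. Hence they hold on $H_i$ with the constants $k,\lambda,c,C,\gamma$ of $H$, while $r_0$ is replaced by $s_ir_0\to\infty$. In particular $L(H_\infty)$ is \si-adapted by Lemma \ref{limit}.

In Theorem \ref{eucl} we may assume $\Sigma_\infty\ne\emptyset$, so that $H_i$ is not a hyperplane for large $i$. The constant $k$ can be chosen independently of $i$. Otherwise there would be points $x_i$ with $\delta_i(x_i)^2|V_i(x_i)|\to\infty$ along a subsequence. Center at $x_i$, scale so that $\delta_i(x_i)=1$, and pass to a limit. The origin is regular in that limit by Lemma \ref{reg}, so the rescaled values $V_i(x_i)$ converge by naturality, a contradiction. Thus Theorem \ref{decay} holds on the $H_i$ with common constants in this case as well.

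\medskip\noindent\textbf{Step 2} (The limit supersolution). Let $u_\infty$ be an induced solution. After passing to a subsequence and multiplying by constants, $u_i\to u_\infty$ locally uniformly on $X_\infty$. Take $h_i$ on $X_i$ from Lemma \ref{barrier}, normalized to $1$ over a fixed point of $X_\infty$. By (G2) and (E), a further subsequence converges locally uniformly to a $C^2$ function $h_\infty>0$ with
\[
L(H_\infty)\,h_\infty=\lambda\bp_\infty^2h_\infty>0 .
\]

\medskip\noindent\textbf{Step 3} (The limit estimate). Let $q$ be any point of $\Sigma_\infty$ in Theorem \ref{main}, or of $U\cap\Sigma_\infty$ in Theorem \ref{eucl}. Choose $q_i\in H_i$ with $q_i\to q$. These points need not be singular.

There is $R>0$ such that $u_i$ is $L$-vanishing along $\Sigma_i\cap\oB_R(q_i)$ for large $i$. In Theorem \ref{eucl} any sufficiently small $R$ will do. In Theorem \ref{main} any $R$ will do: in the original metric, $\oB_R(q_i)$ lies within distance $(|q|+R+1)/s_i$ of $p_i$, and hence in $U$.

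Let $a_i\in B_R(q_i)$ be the points given by Theorem \ref{decay}. Since $\delta_i(a_i)\ge cR$, Lemma \ref{reg} shows that a subsequence converges to a point $a\in X_\infty$. Every term of \eqref{est} now converges, and we obtain
\[
\frac{u_\infty(x)}{h_\infty(x)}\le C\left(\frac{\delta_\infty(x)}{R}\right)^\gamma\frac{u_\infty(a)}{h_\infty(a)}
\qquad\text{for }x\in B_{R/2}(q)\setminus\Sigma_\infty .
\]
By (S2), the right side tends to $0$ as $x\to q$. The supersolution $h_\infty$ was chosen before $q$, so $u_\infty$ is $L$-vanishing along the whole set in question.
\end{proof}

The following remark is not needed for the proofs. It explains the definition of $L$-vanishing along a set in Section \ref{setting}.

\begin{remark}[A Common Supersolution Is Necessary]\label{reading}
In \cite{L3} the definition of $L$-vanishing is spelled out at a single point. If the hypothesis of Theorem \ref{main} only asked for a separate supersolution at each point of $U\cap\Sigma$, the statement would be false.

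Let $C_0\subset\R^8$ be the Simons cone, let $H=C_0\times\R$ with points $z=(x,y)$, and let $L=-\Delta$. By homogeneity $\bp\le\mathrm{const}/|x|$, so the radial Hardy inequality on $C_0$ shows that $L$ is \si-adapted. The functions $|x|^{-5}$ and $G_t(z)=|z-(0,t)|^{-6}$ are harmonic on $X$. Put
\[
u=\int G_t\,d\mu(t),\qquad d\mu=\frac{dt}{t\log^2t}\ \text{ on }(0,\tfrac12).
\]
Given $s\in\R$, there is $0\le\varphi\in L^1(\mu)$ with $\varphi(t)\to\infty$ as $t\to s$, because $\mu$ has no atoms. The harmonic function $w_s=G_s+\int\varphi(t)G_t\,d\mu(t)$ then satisfies $u/w_s\to0$ at $(0,s)$. So the pointwise condition holds everywhere on $\Sigma$.

On the other hand, $\mu((0,r))=1/|\log r|$ gives $r^6|\log r|\,u(rz)\to G_0(z)$ as $r\to0$. The induced solution $G_0$ is not $L$-vanishing at $0$. Indeed, suppose that $G_0/w\to0$ there for a supersolution $w>0$, and let $m,\ve>0$. Then $mG_0\le w+\ve(1+|x|^{-5})$ near $\Sigma$ and near infinity, and hence on $X$ by the maximum principle. Letting $m\to\infty$ forces $w\equiv\infty$.
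\end{remark}

\end{document}
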